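\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cc{\curvearrowright}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Prescribing the Furstenberg Entropy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The entropy spectrum of a random walk on a group is the set of
  Furstenberg entropies of its ergodic stationary actions. We show
  that every compact subset of $[0,\infty)$ containing $0$ is the
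  spectrum of a symmetric random walk of finite entropy on an amenable
  group. We also show that a spectrum need not be closed, or even
  Borel: its intersection with an interval $[a,b]$, where $b<2a$, can be
  any analytic subset of that interval. The constant $2$ cannot be
  increased.
\end{abstract}

\section{Introduction}

Let $\mu$ be a {\em generating} probability measure on a countable
group $G$, so that every element of $G$ is a product of elements of
the support of $\mu$. An action $G\cc(Y,\nu)$ on a standard
probability space is {\em stationary} if $\mu*\nu=\nu$. Its {\em
  Furstenberg entropy}~\cite{Fu} is
$$h_\mu(Y,\nu)=\sum_{g\in G}\mu(g)\int_Y\log\frac{dg\nu}{d\nu}\,dg\nu .$$
Equivalently, this is the mutual information $I(g;gy)$, where
$g\sim\mu$ and $y\sim\nu$ are independent. All logarithms are in base
$2$.

The {\em entropy spectrum} $\Ent(G,\mu)$ is the set of entropies of
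the ergodic stationary actions, and the Furstenberg entropy
realization problem~\cite{NZ,Bo,BLT} asks for a description of this
set. Suppose that the Shannon entropy $H(\mu)$ is finite. Then the
spectrum contains $0$ and has a largest element, the entropy of the
Poisson boundary~\cite{KV}. It is also analytic, being the image of
the Borel set of ergodic stationary measures on $[0,1]^G$ under a
lower semicontinuous function. Our main result determines which closed
sets are spectra of measures of finite entropy.

\begin{maintheorem}\label{thm:compact}
  Let $A\subset[0,\infty)$ be a compact set containing $0$. Then there
  are a countable locally finite group $G$ and a symmetric generating
  measure $\mu$ on $G$ with $H(\mu)<\infty$ such that
  $$\Ent(G,\mu)=A.$$
  Moreover, each element of $A$ is the entropy of a $\mu$-boundary,
  that is, of a factor of the Poisson boundary.
\end{maintheorem}

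For example, $A=\{0,1\}$ gives a random walk with a non-trivial
Poisson boundary, for which every ergodic stationary action either
preserves the measure or has maximal entropy.

Beyond closed sets, spectra are locally as complicated as they can be,
but they do obey a global constraint.

\begin{maintheorem}\label{thm:analytic}
  Let $0<a<b$.
  \begin{enumerate}
  \item If $b<2a$, then for every analytic set $E\subseteq[a,b]$ there
    are a countable locally finite group $G$ and a symmetric
    generating measure $\mu$ with $H(\mu)<\infty$ such that
    $\Ent(G,\mu)\cap[a,b]=E$.
  \item If $b>2a$, then $\Ent(G,\mu)\cap[a,b]\ne[a,b/2)$ for every
    countable group $G$ and every generating measure $\mu$ with
    $H(\mu)<\infty$.
  \end{enumerate}
\end{maintheorem}

The measures we construct have infinite support. We do not know which
spectra occur for finitely supported measures.

The main difficulty is to rule out all the stationary actions that one
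did not intend to create. We think of a stationary action as a noisy
channel, which receives a position $w$ of the random walk and outputs
$wy$. Our groups are limits of finite affine groups over $\F_2$, whose
generators are used on widely separated time scales. In
Section~\ref{sec:towers} we show that observing the walk modulo a
compatible sequence of subspaces yields an ergodic stationary action,
and we compute its entropy.

In Section~\ref{sec:levels} we let the walk write a separate copy of
each intended observation into a much larger vector space, and we
scramble each copy by rare steps drawn from a linear lossless
condenser. In Section~\ref{sec:rigidity} we show that an {\em
  arbitrary} stationary action must then treat each copy in one of two
ways. Either its noise nearly fills the large space, and the copy
contributes almost no information, or the condenser separates the copy
from the noise, and the copy can be read almost perfectly. Hence every
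entropy value is close to that of a combination of intended
observations. Theorems~\ref{thm:compact} and~\ref{thm:analytic} are
deduced in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Related literature}
\subsubsection{Entropy gaps and entropy realization}
Nevo~\cite{Ne} showed that $0$ is isolated in $\Ent(G,\mu)$ when $G$
has property (T). Bowen, Hartman and Tamuz~\cite{BHT}, whose paper is
our starting point, proved that the analogous gap for nonsingular
actions characterizes property (T). They asked which pairs $(G,\mu)$
have a gap for stationary actions, and in particular whether amenable
groups can have one. By Theorem~\ref{thm:compact}, amenability places
no restriction on a closed spectrum, near $0$ or anywhere else.

Bowen~\cite{Bo} showed that the spectrum of the simple random walk on
a free group is an interval. His method of Poisson bundles was
developed further in~\cite{HT,HY,BZ,BO}. Brieussel and Zheng~\cite{BZ}
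computed the spectra of $\mathrm{SL}_d(\mathbb R)$ and its lattices,
for suitable measures. As far as we know, all previously computed
spectra are finite unions of closed intervals, and none is finite
except $\{0\}$.

\subsubsection{Entropies of boundaries}
The closest precedents of Theorem~\ref{thm:compact} concern the
smaller set of entropies of $\mu$-boundaries. Bj\"orklund, Hartman and
Oppelmayer~\cite{BHO} found Poisson boundaries with no proper
non-trivial factors, and used them to realize sets of subsums of
series in this way; see also~\cite{Op}. Those results do not control
the remaining stationary actions. Whether the set of boundary
entropies is closed is discussed in~\cite{TZ,BHO}.
Theorem~\ref{thm:analytic} settles this question for $\Ent(G,\mu)$,
but not for boundaries.

\subsubsection{Methods}
The construction of a measure scale by scale goes back to Kaimanovich
and Vershik~\cite{KV}; see also~\cite{FHTV}.
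Proposition~\ref{prop:exist} is a version of the Poisson bundles and
the entropy formula of~\cite{Bo}. The condenser is due to Guruswami,
Umans and Vadhan~\cite{GUV}. Cheraghchi~\cite{Ch} observed that it can
be made linear, and used it to correct arbitrary additive noise. We
include its short analysis in Appendix~\ref{sec:guv}.

\section{Towers of affine groups}\label{sec:towers}

A {\em tower} consists of the following data at each {\em level}
$n\ge0$.
\begin{itemize}
\item A finite vector space $V_n$ over $\F_2$, with a linear action of
  a finite group $\Lambda_n$. We require $\Lambda_n\le\Lambda_{n+1}$,
  and we are given a $\Lambda_n$-equivariant linear map
  $\iota\colon V_n\to V_{n+1}$, which need not be injective.
\item A symmetric probability measure $\kappa_n$. The measure
  $\kappa_0$ is uniform on $V_0\rtimes\Lambda_0$. For $n\ge1$,
  $\kappa_n$ is a measure on $\Lambda_n$ whose support, together with
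  $\Lambda_{n-1}$, generates $\Lambda_n$.
\item A time scale $\ell_n\ge2\ell_{n-1}$, where $\ell_{-1}=1$.
\end{itemize}
We write $\bar g\in\Lambda_n$ for the linear part of
$g\in V_n\rtimes\Lambda_n$, and use the same symbol for $g$ and for its
images at higher levels. Let $G_n\le V_n\rtimes\Lambda_n$ be generated
by the supports of $\kappa_0,\dots,\kappa_n$. The direct limit
$G=\varinjlim G_n$ is countable and locally finite.

A {\em step} is a random pair $\xi=(l,g)$, where the level $l$
satisfies $\PP(l>n)=1/\ell_n$, and $g\sim\kappa_l$ given $l$. Let
$\mu$ be the law of $g$ in $G$. It is symmetric and generating. All
our towers will satisfy $\sum_nH(\kappa_{n+1})/\ell_n<\infty$, so that
$H(\mu)\le H(\xi)<\infty$.

Let $\xi_t=(l_t,g_t)$, $t\ge1$, be independent steps, and let $\tau_n$
be the first $t$ with $l_t>n$. Thus $\E\tau_n=\ell_n$. The {\em
  $n$-block} is
$$B_n=g_1g_2\cdots g_{\tau_n-1}\in G_n.$$
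Its law is symmetric and depends only on levels $0,\dots,n$ of the
tower. The {\em rate} of a subspace $W\le V_n$ is the normalized
entropy of the random coset
$$r_n(W)=H(WB_n)/\ell_n=H(B_nW)/\ell_n.$$
If $W\le W'$, then
\begin{equation}\label{eq:lip}
  0\le r_n(W)-r_n(W')\le\dim(W'/W)/\ell_n.
\end{equation}
The block $B_0$ is uniform unless $\tau_0=1$. So if $\ell_0\to\infty$
with $\Lambda_0$ fixed and $\dim V_0=O(\ell_0)$, then, uniformly in
$W$,
\begin{equation}\label{eq:zero}
  r_0(W)=\dim(V_0/W)/\ell_0+o(1).
\end{equation}

\begin{prop}\label{prop:exist}
  Let $G\cc(Z,\omega)$ be an ergodic probability measure preserving
  action. For even $n$, let $W_n(z)\le V_n$ depend measurably on
  $z\in Z$. Assume that $W_n(gz)=\bar gW_n(z)$ for $g\in G_n$, and that
  the image of $W_n(z)$ in $V_{n+2}$ lies in $W_{n+2}(z)$. Then
  $$\lim_n\int_Z r_n(W_n(z))\,d\omega(z)$$
  exists and is the entropy of an ergodic stationary action. If $Z$ is
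  a point, this action is a $\mu$-boundary.
\end{prop}
\begin{proof}
  Let $z\sim\omega$ be independent of the steps. For even $n$, let
  $\cF_n$ be generated by $z$, the coset $O_n=W_n(z)B_n$, and the
  sequence $(\xi_{\tau_n+t})_{t\ge0}$. These $\sigma$-algebras
  decrease; let $\cF$ be their intersection. Let $\theta_n$ be the law
  of $B_n$, and put
  $\Phi_n(g)=\theta_n(g^{-1}O_n)/\theta_n(O_n)$. If $\mathbf x$ is a
  string of $t$ steps of level at most $n$, with product $g$, then
  $$\PP\big((\xi_1,\dots,\xi_t)=\mathbf x\mid\cF_n\big)
  =\PP\big((\xi_1,\dots,\xi_t)=\mathbf x\big)\,\Phi_n(g).$$
  By reverse martingale convergence, $\Phi(g)=\lim_n\Phi_n(g)$ exists
  a.s.\ for every $g\in G$, and the same formula holds with $\cF$ and
  $\Phi$. Hence $\Phi(e)=1$ and
  $\Phi(g)=\sum_{g'}\mu(g')\Phi(gg')$, so $\Phi$ is positive.

  Let $G$ act on the positive functions with value $1$ at $e$ by
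  $(g\cdot f)(g')=f(g^{-1}g')/f(g^{-1})$, and let $\nu$ be the law of
  $\Phi$. The map
  $T(z,\xi_1,\xi_2,\dots)=(g_1^{-1}z,\xi_2,\xi_3,\dots)$ preserves the
  measure, and its value is independent of $\xi_1$. It is ergodic by
  the random ergodic theorem~\cite[Chapter I]{Ki}. For $n\ge l_1$ we
  have $O_n=g_1(O_n\circ T)$, and therefore
  $$\Phi=g_1\cdot(\Phi\circ T).$$
  It follows that $\nu$ is stationary and ergodic, with entropy
  $I(\xi_1;\Phi)$. If $Z$ is a point, then $g_1\cdots g_t\nu$, which
  is the law of $\Phi$ given $\xi_1,\dots,\xi_t$, converges to a point
  mass. So in this case the action is a $\mu$-boundary.

  The law of $\xi_1$ given $\cF$ is determined by $\Phi$, and so
  $I(\xi_1;\Phi)=I(\xi_1;\cF)=\lim_nI(\xi_1;\cF_n)$. Let $\xi^{(n)}$
  equal $\xi_1$ if $l_1\le n$, and a dummy symbol otherwise. Then
  $H(\xi_1\mid\xi^{(n)})\to0$. The triple $(z,O_n,\xi^{(n)})$ is
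  independent of $(\xi_{\tau_n+t})_{t\ge0}$, and hence
  $$I(\xi^{(n)};\cF_n)=H(O_n\mid z)-H(O_n\mid z,\xi^{(n)})
  =H(O_n\mid z)-(1-1/\ell_n)H(O_n\mid z).$$
  The right hand side is $\int r_n(W_n(z))\,d\omega(z)$.
\end{proof}

We next compare rates at consecutive levels. Cutting at the steps of
level $n+1$ gives
$$B_{n+1}=\beta_1k_1\beta_2\cdots k_{K-1}\beta_K.$$
Here the $\beta_i$ are copies of $B_n$, the $k_i$ have law
$\kappa_{n+1}$, $K\ge1$ is geometric with mean $M=\ell_{n+1}/\ell_n$,
and all of these are independent. Write $\beta_i=v_i\bar\beta_i$ and
$\lambda_i=\bar\beta_1k_1\cdots\bar\beta_{i-1}k_{i-1}$. The
translation part of $B_{n+1}$ is then
$\sum_{i\le K}\lambda_i\iota(v_i)$. Put
$$\sigma_n=\big(1+H(\bar B_n)+H(\kappa_{n+1})\big)/\ell_n.$$

\begin{lem}\label{lem:transfer}
  We have $H(\bar B_{n+1})\le\sigma_n\ell_{n+1}$. Given
  $W\le V_{n+1}$, let $W^{(i)}=\iota^{-1}(\lambda_i^{-1}W)$, and let
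  $\mathcal N$ be the kernel of the map
  $\bigoplus_{i\le K}V_n/W^{(i)}\to V_{n+1}/W$ induced by the maps
  $\lambda_i\iota$. Then
  $$\big|r_{n+1}(W)-\E\,r_n(W^{(K)})\big|
  \le\sigma_n+\E\dim\mathcal N/\ell_{n+1}.$$
\end{lem}
\begin{proof}
  Let $\Sigma=(K,(k_i)_{i<K},(\bar\beta_i)_{i\le K})$. Since
  $H(K)\le M$, we have $H(\Sigma)\le\sigma_n\ell_{n+1}$, which gives
  the first claim. Given $\Sigma$, the coset $WB_{n+1}$ is a function
  of $O=(v_i+W^{(i)})_{i\le K}$, and determines $O$ modulo
  $\mathcal N$. Thus
  $$H(O\mid\Sigma)-\E\dim\mathcal N\le H(WB_{n+1})\le H(O\mid\Sigma)+H(\Sigma).$$
  As $\lambda_i$ is independent of $\beta_i$, and
  $\PP(K\ge i)=M\,\PP(K=i)$,
  $$H(O\mid\Sigma)=\E\sum_{i\le K}\big(\ell_nr_n(W^{(i)})-H(\bar B_n)\big)
  =\ell_{n+1}\E\,r_n(W^{(K)})-MH(\bar B_n).$$
  Finally, $MH(\bar B_n)\le\sigma_n\ell_{n+1}$.
\end{proof}

\section{Lamplighters and condensers}\label{sec:levels}

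We describe two ways of adding a level $n+1$ to levels
$0,\dots,n$. A {\em family} at level $n$ is a collection of subspaces
$W_x\le V_n$, indexed by a finite $\Lambda_n$-set $X$, such that
$W_{\lambda x}=\lambda W_x$. For $S\subseteq X$ we write
$W_S=\bigcap_{x\in S}W_x$, with $W_\emptyset=V_n$.

\subsection{Lamplighter levels}
Let $\Gamma_k$ be the kernel of
$\mathrm{SL}_3(\Z)\to\mathrm{SL}_3(\Z/2^k\Z)$. The groups
$C_k=\Gamma_1/\Gamma_k$ are finite $2$-groups of unbounded order, each
a quotient of the next. Since $\Gamma_1$ has property (T), it carries
a finitely supported symmetric generating measure $\chi$ that acts
with norm at most $1/2$ on the mean zero functions in every
$L^2(C_k)$; see~\cite[Chapter 6]{BdHV}.

Let $C=C_k$ with $k$ large, and let $N=2+\dim V_n$. The {\em
  lamplighter level} is given by
$$V_{n+1}=V_n^{\,C},\qquad\Lambda_{n+1}=\Lambda_n\times C,\qquad
\kappa_{n+1}=\chi^{*\lceil\log N\rceil}\text{ on }C,\qquad
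\ell_{n+1}=\ell_n|C|/N.$$
The action is $((\lambda,c)v)(c')=\lambda v(c^{-1}c')$, and $\iota$ is
the inclusion of the coordinate $e\in C$. Define, at any level,
$$\delta_n=c_0\big(H(\bar B_n)+\log(2+\dim V_n)\big)/\ell_n.$$
Here $c_0$ is an absolute constant, large enough that
$\sigma_n+3/\ell_n\le\delta_n/2$ whenever level $n+1$ is a lamplighter
level.

\begin{lem}\label{lem:lamp}
  Let $D$ be one of the groups $C_k$, let $X$ be a finite
  $(\Lambda_n\times D)$-set, and let $(U_x)_{x\in X}$ be a family at
  level $n$. Let $C$ act on $X$ through its quotient $D$. Then
  $$W_x=\{v\in V_n^{\,C}:\ v(c)\in U_{c^{-1}x}\text{ for all }c\in C\}$$
  is a family at level $n+1$, and $\iota U_x\subseteq W_x$. If $C$ is
  large enough, then for $g$ uniform in $\Lambda_n\times D$ and every
  $S\subseteq X$,
  $$\big|r_{n+1}(W_S)-\E\,r_n(U_{gS})\big|\le\delta_n,$$
  and the law of the image of $\bar B_{n+1}$ in $\Lambda_n\times D$ is
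  at least half the uniform measure.
\end{lem}
\begin{proof}
  The first assertion is immediate. Apply Lemma~\ref{lem:transfer} to
  $W=W_S$, for which $W^{(i)}=U_{\lambda_i^{-1}S}$. The $i$-th summand
  embeds in the coordinate $k_1\cdots k_{i-1}$. So $\dim\mathcal N$ is
  at most $N$ times the number of pairs $i<i'\le K$ with the same
  coordinate. Since $\kappa_{n+1}^{*t}(e)\le1/|C|+N^{-t}$ and
  $M=|C|/N$,
  $$\E\dim\mathcal N\le N\sum_{t\ge1}M(1-1/M)^t\big(1/|C|+N^{-t}\big)\le3M.$$
  Hence $r_{n+1}(W_S)$ is within $\delta_n/2$ of
  $\E\,r_n(U_{\lambda_K^{-1}S})$. The image of $(\lambda_i)$ in
  $\Lambda_n\times D$ is an irreducible random walk whose law does not
  depend on $C$. As $|C|\to\infty$ we have $M\to\infty$, so the images
  of $\lambda_K$ and of $\bar B_{n+1}=\lambda_K\bar\beta_K$ become
  equidistributed.
\end{proof}

\subsection{Condenser levels}
The following lemma is proved in Appendix~\ref{sec:guv}.

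\begin{lem}\label{lem:guv}
  Let $d\ge2$, let $F$ be a vector space of dimension $d^2$ over
  $\F_2$, and let $L\le F$. There is a random $k\in\mathrm{GL}(F)$,
  with the same law as $k^{-1}$ and with $H(k)\le2d$, such that
  $$H(t\mid k,\,t+kL)\le2$$
  for every random $t\in F$ that is independent of $k$ and takes at
  most $2^{d^2-\dim L-6d\log d}$ values.
\end{lem}

Let $(W_x)_{x\in X}$ be a family at level $n$. Write $\ell=\ell_n$,
and assume that $\ell$ exceeds a large absolute constant and that
\begin{equation}\label{eq:small}
  |X|\le\log\ell,\qquad\dim V_n\le\ell\log\ell,\qquad|\Lambda_n|\le\ell^2.
\end{equation}
This holds if level $n$ is a lamplighter level with $C$ large enough,
provided that $|X|$ is bounded independently of $C$. Indeed, $\ell$,
$\dim V_n$ and $|\Lambda_n|$ are then all proportional to $|C|$.

Let $d=\lceil\ell^{3/4}\rceil$, $L_x=V_n/W_x$ and
$F_x=L_x\oplus\F_2^{\,d^2-\dim L_x}$. The {\em condenser level} has
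$$V_{n+1}=\bigoplus_{x\in X}F_x,\qquad\iota(v)=(v+W_x)_{x\in X},\qquad
\ell_{n+1}=\ell^{5/4}.$$
An element $\lambda\in\Lambda_n$ maps $F_x$ to $F_{\lambda x}$, by the
induced map on the first summand and the identity on the second. Let
$\kappa_{n+1}$ be the law of $k=(k^x)_{x\in X}$, where the
$k^x\in\mathrm{GL}(F_x)$ are independent and are given by
Lemma~\ref{lem:guv} for $L_x\le F_x$. Let $\Lambda_{n+1}$ be the
subgroup of $\big(\prod_x\mathrm{GL}(F_x)\big)\rtimes\Lambda_n$
generated by $\Lambda_n$ and the support of $\kappa_{n+1}$. It acts on
$X$ through $\Lambda_n$. The subspaces
$$W'_x=\bigoplus_{x'\ne x}F_{x'}$$
form a family at level $n+1$, and $\iota^{-1}(W'_S)=W_S$. Note that
$H(\kappa_{n+1})\le2d\log\ell=o(\ell)$.

\begin{lem}\label{lem:cond}
  Both $\sigma_n$ and $\delta_{n+1}$ are at most $\ell^{-1/5}$. For
  each $S\subseteq X$, the rate $r_{n+1}(W'_S)$ is within
  $\ell^{-1/5}$ of a convex combination of the rates
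  $r_n(W_{\lambda S})$, $\lambda\in\Lambda_n$.
\end{lem}
\begin{proof}
  We have $\sigma_n=O(\ell^{-1/4}\log\ell)$, and the same bound for
  $\delta_{n+1}$ follows from Lemma~\ref{lem:transfer}. Apply that
  lemma to $W=W'_S$, for which $W^{(i)}=W_{\lambda_i^{-1}S}$. It
  suffices to show that $\E\dim\mathcal N\le3M|X|$.

  Let $L_{x,i}=\lambda_iL_{\lambda_i^{-1}x}\le F_x$. The space
  $\mathcal N$ embeds in the direct sum, over $x\in S$, of the kernels
  of the maps $\bigoplus_iL_{x,i}\to F_x$. Hence
  $$\dim\mathcal N\le\sum_{x\in S}\sum_{i=2}^K
  \dim\big(L_{x,i}\cap(L_{x,1}+\dots+L_{x,i-1})\big).$$
  Taking $t$ uniform on a subspace in Lemma~\ref{lem:guv}, we see that
  $\E\dim(k^{x'}L_{x'}\cap U)\le2$ for every fixed $U\le F_{x'}$ with
  $\dim U\le d^2/2$. Now
  $\lambda_i=\lambda_{i-1}\bar\beta_{i-1}k_{i-1}$. Conditioning on the
  variables preceding $k_{i-1}$ shows that each term with
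  $i\le\ell^{1/3}$ has expectation at most $2$. Since $K$ is geometric
  with mean $\ell^{1/4}$, the terms with $i>\ell^{1/3}$ have total
  expectation $o(1)$.
\end{proof}

We call a tower {\em alternating} if each odd level $n$ is a
lamplighter level, level $n+1$ is the condenser level of some family
at level $n$, and $\sum_j\delta_{2j}<\infty$. Such a tower has
$\sum_n\sigma_n<\infty$, and so $H(\xi)<\infty$.

\section{Entropy for arbitrary stationary actions}\label{sec:rigidity}

Fix an alternating tower and an ergodic stationary action
$G\cc(Y,\nu)$ with entropy $\alpha$. In this section $n$ is odd and
tends to infinity, and $(W_x)_{x\in X}$ is the family at level $n$ from
which level $n+1$ is built. We keep the notation $\ell$, $d$, $L_x$ and
$F_x$.

\begin{prop}\label{prop:key}
  There are subsets $S=S_n\subseteq X$ such that
  $$r_n(W_S)-o(1)\le\alpha\le\max_{\lambda\in\Lambda_n}r_n(W_{\lambda S})+o(1).$$
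\end{prop}

\begin{proof}
  {\em Step 1: the information cocycle.} Running the Markov chain
  $y\mapsto gy$ backwards in time gives a stationary process
  $(y_t,\xi_{t+1})_{t\in\Z}$ in which $y_t\sim\nu$, $y_{t-1}=g_ty_t$,
  and $(y_t,\xi_{t+1},\xi_{t+2},\dots)$ is independent of
  $(\xi_u)_{u\le t}$. This process is ergodic because the action is
  (see~\cite[Chapter 2]{BQ}). For $s<t$ put
  $$J(s,t)=\log\frac{d(g_{s+1}\cdots g_t\nu)}{d\nu}(y_s)=\sum_{s\le u<t}J(u,u+1).$$
  The variable $J(0,1)$ is an integrable function of
  $(y_0,\xi_1,\xi_2,\dots)$, with mean $\alpha$. By the mean ergodic
  theorem, for each $j\ge1$ we can write $J(0,1)-\alpha$ as the
  coboundary of a bounded function of this sequence, plus a remainder
  $f_j$ with $\E|f_j|\le4^{-j}$. Let $R_0=\sum_j2^j|f_j|$, and let
  $R_u$ be its shift by $u$. Then $\E R_u\le1$, and for each
  $\epsilon>0$ there is a constant $c(\epsilon)$ such that a.s., for
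  all $s<t$,
  \begin{equation}\label{eq:cob}
    |J(s,t)-\alpha(t-s)|\le c(\epsilon)+\epsilon\sum_{s\le u<t}R_u.
  \end{equation}

  {\em Step 2: measuring the noise.} The finite group $G_{n+1}$ acts on
  $Y$. Fix a Borel transversal for its orbits, and write $y\sim\nu$ as
  $y=zo$, where $o$ is in the transversal and $z\in G_{n+1}$ is chosen
  uniformly among the solutions. Let $\eta=\eta_o$ be the law of $z$
  given $o$, regarded as a measure on
  $V_{n+1}\rtimes\Lambda_{n+1}$. For $w\in G_{n+1}$, the element $wz$
  is again uniform among the solutions for $wy$, and
  $$\frac{dw\nu}{d\nu}(wy)=\frac{\eta(z)}{\eta(wz)}.$$
  For $U\le V_{n+1}$ let $\eta_U(z)=\eta(Uz)/|U|$, and define the {\em
    deficiency}
  $$\df_U(y)=\log\frac{\eta(z)}{\eta_U(z)}.$$
  This depends only on $y$, since $\eta$ is right invariant under the
  stabilizer of $o$. Averaging over the cosets of $U$ gives
  $\sum_z\eta_U(z)\eta_{U'}(z)/\eta_{U+U'}(z)=1$, where $0/0=0$.
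  Therefore
  \begin{equation}\label{eq:subadd}
    \int_Y2^{\,\df_{U+U'}-\df_U-\df_{U'}}\,d\nu\le1.
  \end{equation}
  Let
  $$S(y)=\{x\in X:\ \df_{F_x}(y)\ge\ell^{9/8}\}.$$

  {\em Step 3: the choice of $S$.} Let $\tau=\tau_n$, let
  $N=\lceil\ell^{3/16}\rceil$, and let $\tau^*$ be the time of the
  $N$-th step of level greater than $n$. If $\tau'$ is either of these
  stopping times, then $y_{\tau'}$ has law $\nu$ and is independent of
  $(\xi_1,\dots,\xi_{\tau'})$, and
  $\E\sum_{0\le u<\tau'}R_u\le\E\tau'$. So the sets $S$ for which
  $$\E\Big[\sum_{0\le u<\tau'}R_u\ \Big|\ S(y_{\tau'})=S\Big]>4\,\E\tau'$$
  have total probability at most $1/4$. Since $2^{|X|}\le\ell$, the
  same is true of the sets $S$ with
  $\nu\{y:S(y)=S\}<1/(4\ell)$. Fix $S=S_n$ outside these three
  collections.

  Let $\Q$ be $\PP$ conditioned on $S(y_\tau)=S$ and $l_\tau=n+1$. Let
  $\Q^*$ be $\PP$ conditioned on $S(y_{\tau^*})=S$ and on
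  $l_t\le n+1$ for all $1\le t\le\tau^*$. The conditions on the levels
  have probability at least $(1-\ell^{-1/4})^N\ge1/2$, and are
  independent of the stopping time and of the endpoint. Hence both
  conditioning events have probability at least $1/(8\ell)$, and
  \eqref{eq:cob} gives
  \begin{equation}\label{eq:J}
    \E_\Q J(0,\tau)=(\alpha+o(1))\ell,\qquad
    \E_{\Q^*}J(0,\tau^*)=(\alpha+o(1))N\ell.
  \end{equation}

  {\em Step 4: the upper bound.} We work under $\Q^*$. Write
  $y_{\tau^*}=zo$ and
  $$w=g_1\cdots g_{\tau^*}=\beta_1k_1\cdots\beta_Nk_N,$$
  where the $\beta_i$ are copies of $B_n$, the $k_i$ have law
  $\kappa_{n+1}$, and all are independent. Let
  $U=W'_S=\bigoplus_{x\notin S}F_x$. By \eqref{eq:subadd} and Jensen's
  inequality, applied once for each summand,
  $$\E_{\Q^*}\df_U(y_{\tau^*})\le|X|\big(\ell^{9/8}+\log8\ell\big)=o(N\ell).$$

  Let $p$ be the law of the coset $wU$, and consider the probability
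  measure $\rho(z')=\sum_{gU}p(gU)\,\eta_U(g^{-1}z')$. Since
  $\rho(wz)\ge p(wU)\eta_U(z)$,
  $$J(0,\tau^*)=\log\frac{\eta(z)}{\eta(wz)}
  \le\df_U(y_{\tau^*})-\log p(wU)+\log\frac{\rho(wz)}{\eta(wz)}.$$
  The law of $y_0=wzo$ under $\Q^*$ is at most $8\ell\,\nu$. So
  $\E_{\Q^*}[\rho(wz)/\eta(wz)]\le8\ell$, and the last term has
  expectation at most $\log8\ell$. Thus
  $\E_{\Q^*}J(0,\tau^*)\le H(wU)+o(N\ell)$.

  Let $S^{(i)}=\bar\beta_{i+1}\cdots\bar\beta_NS$. Replacing $\beta_i$
  by $\beta_iv$, with $v\in W_{S^{(i)}}$, does not change $wU$. So $wU$
  is determined by the $k_i$ and the cosets $\beta_iW_{S^{(i)}}$.
  Revealing these in the order $i=N,\dots,1$, we get
  $$H(wU)\le N\Big(H(\kappa_{n+1})+\ell\max_\lambda r_n(W_{\lambda S})\Big).$$
  With \eqref{eq:J}, this proves the upper bound.

  {\em Step 5: the lower bound.} We work under $\Q$. Write $y_\tau=zo$
  and $w=g_1\cdots g_\tau=B_nk$. Then $B_n$, $k=(k^x)$ and $(o,z)$ are
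  independent, $B_n$ has its usual law, and $k\sim\kappa_{n+1}$. We
  claim that
  \begin{equation}\label{eq:decode}
    H_\Q(B_nW_S\mid y_0)=o(\ell).
  \end{equation}
  Given $y_0$, the element $wz$ is independent of $(B_n,k)$, so we may
  condition on $(o,wz)$ in place of $y_0$. At a cost of
  $\log|\Lambda_n|+H(\kappa_{n+1})=o(\ell)$, we may also condition on
  $\bar B_n$ and $k$.

  Write $B_n=\bar B_nv$ with $\iota(v)=(v_x)$, $v_x\in L_x$, and write
  $z=t\bar z$ with $t=(t_x)$, $t_x\in F_x$. The conditioning now
  amounts to knowing $o$, $\bar z$, $\bar B_n$, $k$, and the translation
  part of $k^{-1}\bar B_n^{-1}wz$, whose coordinates are
  $$t'_x=t_x+(k^x)^{-1}v_x,\qquad x\in X.$$
  We have to recover $v_x$, or equivalently $t_x$, for each $x\in S$.

  Fix $x\in S$, and let $\mathcal D$ consist of $o$, $\bar z$ and the
  pairs $(k^{x'},t'_{x'})$ with $x'\ne x$. Then $(t_x,\mathcal D)$ is
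  independent of $k^x$. Given $\mathcal D$, each $t_{x'}$ with $x'\ne x$
  has at most $|V_n|$ possible values, and so $z$ lies in one of at
  most $2^{\ell\log^2\ell}$ cosets of $F_x$. Because $x\in S(y_\tau)$, we
  have $\eta(z)\ge2^{\ell^{9/8}-d^2}\eta(F_xz)$, and each coset has at
  most $2^{d^2-\ell^{9/8}}$ atoms with this property. For large $\ell$,
  $$d^2-\ell^{9/8}+\ell\log^2\ell\le d^2-\dim L_x-6d\log d.$$
  Hence Lemma~\ref{lem:guv} applies, conditionally on $\mathcal D$, to
  $t_x$ and $(k^x)^{-1}$. It gives
  $H_\Q(t_x\mid\mathcal D,k^x,t'_x)\le2$. Summing over $x\in S$ proves
  \eqref{eq:decode}.

  Let $\nu_S$ be $\nu$ conditioned on $S(y)=S$. Mutual information is at
  most the mean Kullback--Leibler divergence from any reference
  measure, and so
  $$\ell\,r_n(W_S)-o(\ell)\le I_\Q(w;y_0)\le\E_\Q D_{\rm KL}(w\nu_S\,\|\,\nu)
  \le\E_\Q J(0,\tau)+\log4\ell.$$
  With \eqref{eq:J}, this proves the lower bound.
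\end{proof}

The next lemma is needed only for Theorem~\ref{thm:analytic}. It says
that the information in $B_nW_S$ cannot be concentrated on a selection
of long time intervals. Keep the set $S$ and the measure $\Q$ of the
preceding proof, and let $m<n$ be even. Cut
$\xi_1,\dots,\xi_{\tau_n}$ after each step of level greater than $m$,
obtaining {\em pieces} $P_1,\dots,P_K$ of lengths $|P_i|$. Each piece
consists of steps forming an $m$-block $\beta_i$, followed by one final
step. The number $K$ is geometric with mean $\ell_n/\ell_m$. Let
$\Sigma$ record the $\bar\beta_i$ and the final steps of all the
pieces.

\begin{lem}\label{lem:select}
  Let $n\to\infty$ along a sequence of odd numbers, with
  $m=m(n)\to\infty$. Let $\cL\subseteq\{1,\dots,K\}$ be determined by
  $\Sigma$, and let $P'=(P_i)_{i\notin\cL}$. Then
  $$\ell_nr_n(W_S)\le H_\Q(B_nW_S\mid\Sigma,P')
  +\alpha\,\E_\Q\sum_{i\notin\cL}|P_i|+o(\ell_n).$$
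\end{lem}
\begin{proof}
  By Wald's identity, and since $\delta_m\to0$ and $H(\xi)<\infty$,
  $$H_\Q(\Sigma)\le2H_\PP(\Sigma)
  =\frac{2\ell_n}{\ell_m}\big(H(\bar B_m)+H(\xi\mid l>m)\big)=o(\ell_n).$$
  Together with \eqref{eq:decode}, this yields
  $$H(B_nW_S)\le H_\Q(B_nW_S\mid\Sigma,P')+I_\Q(y_0;P'\mid\Sigma)+o(\ell_n).$$

  Let $\pi$ be the law of a piece under $\PP$, and let $J_i$ be the
  value of $J$ on the time interval of $P_i$. If $p_i$ is the $\PP$-law
  of $P_i$ given $(y_0,P_{<i})$, then $p_i(P_i)=\pi(P_i)2^{J_i}$. Let
  $\Q'$ be $\Q$ conditioned on a value of $\Sigma$, and let $q_i$ be the
  $\Q'$-law of $P_i$ given $(y_0,P_{<i})$. The pieces are independent
  under $\Q'$, so
  $$I_{\Q'}(y_0;P')\le\sum_{i\notin\cL}I_{\Q'}(y_0,P_{<i};P_i)
  \le\sum_{i\notin\cL}\E_{\Q'}\log\frac{q_i(P_i)}{\pi(P_i)}
  =\sum_{i\notin\cL}\E_{\Q'}\big[J_i+D_{\rm KL}(q_i\|p_i)\big].$$
  By the chain rule, the expected divergences add up to at most
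  $D_{\rm KL}(\Q'\|\PP)$, whose average over $\Sigma$ is at most
  $H_\Q(\Sigma)+\log8\ell_n=o(\ell_n)$. Finally, \eqref{eq:cob} and the
  choice of $S$ give, for every $\epsilon>0$,
  \[
    \E_\Q\sum_{i\notin\cL}J_i\le\alpha\,\E_\Q\sum_{i\notin\cL}|P_i|
    +c(\epsilon)\ell_n/\ell_m+8\epsilon\ell_n.\qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
  Let $\epsilon_j=10^{-j}$. We construct an alternating tower with
  $\delta_{2j}\le\epsilon_j$, and $\Lambda_n$-invariant subspaces
  $W_n(a)\le V_n$ for $a\in A$. These will be non-increasing in $a$, and
  will satisfy $\iota W_n(a)\subseteq W_{n+1}(a)$ and
  \begin{equation}\label{eq:target}
    a+2\epsilon_j\le r_n(W_n(a))\le a+6\epsilon_j\qquad\text{for }n\in\{2j-1,2j\}.
  \end{equation}

  Let $\Lambda_0$ be trivial, let $\ell_0$ be large, and let
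  $\dim V_0=\lceil(\max A+7)\ell_0\rceil$. Fix a complete flag in $V_0$,
  and let $W_0(a)$ be its largest member with rate at least $a+2$. Then
  $\delta_0\le1$, and \eqref{eq:target} follows from \eqref{eq:lip}
  and \eqref{eq:zero}.

  Suppose that level $n=2j$ has been built, and write
  $\epsilon=\epsilon_{j+1}$. Add a lamplighter level with $C$ large. The
  subspaces $W_n(a)^C$ form a chain of $\Lambda_{n+1}$-submodules. By
  Lemma~\ref{lem:lamp}, with trivial action on the index set,
  $$r_{n+1}(W_n(a)^C)\ge a+\epsilon_j.$$
  Refine this chain to a composition series of $V_{n+1}$. Since $C$ is a
  normal $2$-subgroup of $\Lambda_{n+1}$, it acts trivially on each
  composition factor. These factors are therefore composition factors of
  the $\Lambda_n$-module $V_n$, and have dimension at most $\dim V_n$. So
  for large $C$, consecutive members of the series have rates differing
  by at most $\epsilon$, by \eqref{eq:lip}. Also
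  $r_{n+1}(V_{n+1})\le\log|\Lambda_{n+1}|/\ell_{n+1}<\epsilon$.

  Let $\hat a$ be the least integer multiple of $\epsilon$ with
  $\hat a\ge a+3\epsilon$, and let $W_{n+1}(a)$ be the largest member of
  the series with rate at least $\hat a$. It contains $W_n(a)^C$, and its
  rate lies in $[a+3\epsilon,a+5\epsilon]$. The number of distinct
  subspaces $W_{n+1}(a)$ is bounded independently of $C$. They form a
  family, with trivial action on the index set, and we add its condenser
  level. Let $W_{n+2}(a)=W'_S$, where $S$ indexes the members of the
  family that contain $W_{n+1}(a)$. If $C$ was large enough, then
  Lemma~\ref{lem:cond} gives $\delta_{n+2}\le\epsilon$ and
  \eqref{eq:target}. This completes the construction.

  By Proposition~\ref{prop:exist}, each $a\in A$ is the entropy of a
  $\mu$-boundary. Conversely, let $\alpha\in\Ent(G,\mu)$. At an odd level
  $n$, each subspace $W_S$ is $\Lambda_n$-invariant, and is either one of
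  the $W_n(a)$ or $V_n$ itself. Since $r_n(V_n)\to0$ and $0\in A$,
  Proposition~\ref{prop:key} and \eqref{eq:target} show that $\alpha$ is
  a limit of elements of $A$. Hence $\alpha\in A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:proof2}

To obtain a set that is not closed we use observations that switch, on
long time scales, between subspaces of different rates. The limits we
wish to exclude would switch on arbitrarily long scales, and
Lemma~\ref{lem:select} forbids this.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(1)]
  By Theorem~\ref{thm:compact} we may assume that $E\ne\emptyset$. Put
  $$\gamma=(2a-b)/9,\qquad\gamma_j=2^{-j-1}\gamma,\qquad
  t_-=a-3\gamma,\qquad t_+=b+3\gamma.$$
  Thus $\sum_{j\ge0}\gamma_j=\gamma$ and $2t_--\gamma=b+2\gamma$. There is a
  continuous surjection $\varphi\colon\N^\N\to E$ under which each
  cylinder of length $k\ge1$ has an image of diameter at most $\gamma_k$.
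  (Start from any continuous surjection, and reparametrize it by
  recursively covering each cylinder with a sequence of sufficiently
  small subcylinders.) For a nonempty finite word $s$ over $\N$, let
  $t_s\in E$ be the image of some point of its cylinder. List these words
  as $s_1,s_2,\dots$, each one after its proper prefixes, and let
  $T_j=\{-,+,s_1,\dots,s_j\}$.

  \medskip
  {\em The tower.} We construct quotients $\Delta_j$ of $\Lambda_{2j}$,
  and families $W_x\le V_{2j-1}$ (for $j\ge1$) and $W'_x\le V_{2j}$
  indexed by $X_j=\Delta_j\times T_j$. The action on $X_j$ is by left
  multiplication in the first coordinate, and the second coordinate is
  called the {\em type}. Both families will have the following
  properties.
  \begin{enumerate}
  \item[(i)] A member whose type is a word $s$ has rate within $\gamma_j$
    of $t_s$.
  \item[(ii)] A member of type $\pm$ has rate within
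    $\gamma_0+\dots+\gamma_j$ of $t_\pm$.
  \item[(iii)] The intersection of two members with distinct indices has
    rate at least $2t_--(\gamma_0+\dots+\gamma_j)$.
  \end{enumerate}
  We also require $\delta_{2j}$ and $4t_-/|\Delta_j|$ to be at most
  $\gamma_{j+1}/4$.

  Let $\Lambda_0=\Delta_0$ be a large finite group. Let $V_0$ be a direct
  sum indexed by $X_0$, whose summands are permuted by $\Lambda_0$, those
  of type $\pm$ having dimension $\lfloor t_\pm\ell_0\rfloor$. Let $W'_x$
  be the kernel of the projection to the summand $x$. By
  \eqref{eq:zero}, all the requirements hold if $\ell_0$ is large.

  Suppose that level $2j$ has been built. For $s\in T_j$, let
  $\bar r(s)$ be the mean of $r_{2j}(W'_x)$ over the $x$ of type $s$. Give
  each word $s\in T_{j+1}$ a predecessor $s^*$ and a weight $\theta$ as
  follows.
  \begin{itemize}
  \item If $s\in T_j$, then $s^*=s$ and $\theta=2^{-j-1}$.
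  \item If $s=s_{j+1}$, then $s^*$ is $s$ without its last letter, and
    $\theta=2^{1-|s|}$. When $|s|=1$ we have $\theta=1$, and $s^*$ will
    not be used.
  \end{itemize}
  Whenever $\theta<1$ we have $|\bar r(s^*)-t_s|\le\theta\gamma$, by (i)
  and because $|s|\le j+1$. Hence
  $t_s=(1-\theta)\bar r(s^*)+\theta t$ for some
  $t\in[a-\gamma,b+\gamma]$. By (ii), $t$ is a convex combination of
  $\bar r(-)$ and $\bar r(+)$, in which $\bar r(-)$ has weight at least
  $c_1=\gamma/(b+4\gamma)$.

  So if $D=C_k$ is large enough, there are maps $\pi_s\colon D\to T_j$
  with the following properties. Exactly a fraction $1-\theta$ of $D$ is
  sent to $s^*$, at least a fraction $c_1\theta$ is sent to $-$, the rest
  is sent to $+$, and the mean of $\bar r\circ\pi_s$ is within
  $\gamma_{j+1}/4$ of $t_s$. Let $\pi_\pm$ be constantly $\pm$. Put
  $\Delta_{j+1}=\Delta_j\times D$, and define a $\Lambda_{2j}$-equivariant
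  map
  $$f\colon X_{j+1}\to X_j,\qquad f(g,u,s)=\big(g\,\psi_s(u),\pi_s(u)\big)
  \qquad(g\in\Delta_j,\ u\in D),$$
  where the $\psi_s(u)\in\Delta_j$ are chosen independently and uniformly
  at random.

  Consider distinct points $x=(g,u,s)$ and $x'=(g',u',s')$, and let
  $c\in D$. If $(u,s)=(u',s')$ then $f(cx)\ne f(cx')$. Otherwise
  $f(cx)=f(cx')$ with probability at most $1/|\Delta_j|$, and each value
  of $\psi$ affects at most two elements $c$. By the bounded differences
  inequality, the fraction of $c$ with $f(cx)=f(cx')$ exceeds
  $2/|\Delta_j|$ with probability exponentially small in $|D|$. There are
  $O(|D|^2)$ pairs. So for large $D$ we can fix $\psi$ such that this
  fraction is at most $2/|\Delta_j|$ for every pair. We also take $D$
  large enough that $4t_-/|\Delta_{j+1}|\le\gamma_{j+2}/4$.

  Now add a lamplighter level with $C$ large, and let $(W_x)$ be the
  family that Lemma~\ref{lem:lamp} associates to $U_x=W'_{f(x)}$. Then
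  add its condenser level. The errors due to the maps $\pi_s$, to the
  coincidences $f(cx)=f(cx')$, to Lemma~\ref{lem:lamp} and to
  Lemma~\ref{lem:cond} are each at most $\gamma_{j+1}/4$. Hence
  (i)--(iii) hold for $j+1$. For large $C$ we also get
  $\delta_{2j+2}\le\gamma_{j+2}/4$. This completes the construction.

  Write $f_{h,j}\colon X_j\to X_h$ for the composition of the maps $f$.
  For $h<j$, the image of $W'_{f_{h,j}(x)}$ in $V_{2j-1}$ lies in $W_x$.

  \medskip
  {\em The spectrum contains $E$.} Let $\zeta\in\N^\N$. For large $j$, let
  $\zeta_j$ be its longest prefix in $T_j$, and let $\omega_j$ be uniform
  on the elements of $X_j$ of type $\zeta_j$. The predecessor of
  $\zeta_{j+1}$ is $\zeta_j$, so the total variation distance between
  $f_*\omega_{j+1}$ and $\omega_j$ is the corresponding weight $\theta$.
  These weights are summable. Hence the limits
  $\lim_j(f_{h,j})_*\omega_j$ exist, and define a measure $\omega$ on
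  $Z=\varprojlim X_j$.

  The group $G$ acts on $Z$ through $\bigcup_n\Lambda_n$ and preserves
  $\omega$. The coordinate $z_j$ has type $\zeta_j$ with probability
  tending to $1$. The conditional probability of an invariant set given
  $z_j$ depends only on the type of $z_j$, and so $\omega$ is ergodic by
  martingale convergence. Proposition~\ref{prop:exist}, applied to
  $W_{2j}(z)=W'_{z_j}$, now shows that
  $\varphi(\zeta)=\lim_jt_{\zeta_j}$ belongs to $\Ent(G,\mu)$.

  \medskip
  {\em The spectrum contains nothing else in $[a,b]$.} Let
  $\alpha\in[a,b]$ be the entropy of an ergodic stationary action, and
  apply Proposition~\ref{prop:key} with $n=2j-1$ large. The set $S_n$ is
  nonempty because $\alpha>0$, and it is a singleton $\{x\}$ by (iii). By
  (ii) the type of $x$ is a word $s^{(j)}$, and by (i) we have
  $t_{s^{(j)}}\to\alpha$.

  If some word occurs infinitely often among the $s^{(j)}$, then
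  $\alpha\in E$. If there is a $\zeta\in\N^\N$ each of whose prefixes is a
  prefix of $s^{(j)}$ for infinitely many $j$, then
  $\alpha=\varphi(\zeta)\in E$. If neither holds, then, as in the proof of
  K\"onig's lemma, there are a word $s$, possibly empty, and a subsequence
  along which $s^{(j)}$ begins with $s\,i_j$, for letters
  $i_j\to\infty$. We show that this is impossible.

  Define $h=h(j)<j$ by $s\,i_j=s_{h+1}$, and let $m=2h$. Then
  $m\to\infty$. In the notation of Lemma~\ref{lem:select}, let
  $\lambda'_i$ be the linear part of the portion of $B_n$ that follows
  $\beta_i$. Put
  $$x_i=f_{h,j}(\lambda'_ix),\qquad\cL=\{i:\ x_i\text{ has type }-\},\qquad
  \vartheta=\E|\cL|/\E K.$$
  Replacing $\beta_i$ by $\beta_iv$, with $v\in W'_{x_i}$, does not change
  $B_nW_x$. So $B_nW_x$ is determined by $\Sigma$, $P'$ and the cosets
  $\beta_iW'_{x_i}$ with $i\in\cL$. Given $K$, the point $x_i$ is
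  independent of $(\beta_i,|P_i|)$. Using (ii), we obtain
  $$H_\Q(B_nW_x\mid\Sigma,P')\le\vartheta(a-2\gamma)\ell_n,\qquad
  \E_\Q\sum_{i\notin\cL}|P_i|=(1-\vartheta)\ell_n.$$
  Lemma~\ref{lem:select} thus gives
  $\alpha\le\vartheta(a-2\gamma)+(1-\vartheta)\alpha+o(1)$. Since
  $\alpha\ge a$, it follows that $\vartheta\to0$.

  On the other hand, $K$ is geometric, and given $K$ the law of
  $\lambda'_i$ depends only on $K-i$. Hence $\vartheta=\PP(1\in\cL)$. As
  $\bar B_n=\bar\beta_1\lambda'_1$ and $f_{h,j}$ is
  $\Lambda_m$-equivariant, this is the probability that
  $f_{h,j}(\bar B_nx)$ has type $-$. By the last assertion of
  Lemma~\ref{lem:lamp}, it is at least half the corresponding probability
  for a uniform element of $X_j$ of type $s^{(j)}$.

  Apply $f$ repeatedly to such an element. At each stage the result is
  uniform given its type, and the type passes to its predecessor with
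  probability $1-\theta$. So the image in $X_{h+1}$ has type $s_{h+1}$
  with probability at least $c_2=\prod_{k\ge1}(1-2^{-k})^2>0$. From there
  it passes to type $-$ with probability at least $c_12^{-|s|}$. Therefore
  $\vartheta\ge c_1c_22^{-|s|-1}$, a contradiction.
\end{proof}

The second part of Theorem~\ref{thm:analytic} rests on the following
general fact about the stationary joinings of Furstenberg and
Glasner~\cite{FG}.

\begin{lem}\label{lem:join}
  Let $\mu$ be a generating measure on a countable group, with
  $H(\mu)<\infty$. Any two ergodic stationary actions, with entropies
  $\alpha$ and $\alpha'$, are factors of an ergodic stationary action with
  entropy at most $\alpha+\alpha'$.
\end{lem}
\begin{proof}
  Consider the process $(y_t,g_{t+1})_{t\in\Z}$ of the first action, as in
  Step 1 of the proof of Proposition~\ref{prop:key}. Fix a finite partition
  of the space, let $u_t$ be the atom containing $y_t$, and let $\cH$ be
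  generated by $(u_t,g_{t+1})_{t<0}$. By Pinsker's formula, the entropy
  $H(u_0\mid\cH)+H(g_1\mid u_0,\cH)$ of the process $(u_t,g_{t+1})$ equals
  $H(\mu)+H(u_0\mid u_{<0},(g_t)_{t\in\Z})$. That is,
  \begin{equation}\label{eq:directed}
    I(g_1;u_0,\cH)=H(u_0\mid\cH)-H\big(u_0\mid u_{<0},(g_t)_{t\in\Z}\big).
  \end{equation}
  The left hand side lies between $I(g_1;u_0)$ and
  $I(g_1;y_0,(g_t)_{t\le0})=\alpha$.

  Couple the processes of the two actions so that they are independent
  given $(g_t)_{t\in\Z}$. The law of $(y_0,y'_0)$ is then a stationary
  measure. For a product partition, the first term on the right of
  \eqref{eq:directed} is subadditive and the second is additive. Hence
  $I(g_1;u_0,u'_0)\le\alpha+\alpha'$, and refining the partitions shows
  that the joining has entropy at most $\alpha+\alpha'$. Almost every
  ergodic component of the joining projects onto both actions, and the
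  entropies of the components average to that of the joining.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(2)]
  Suppose that $\Ent(G,\mu)\cap[a,b]=[a,b/2)$. Choose ergodic stationary
  actions $Y_k$ whose entropies lie in $[a,b/2)$ and tend to $b/2$. Let
  $Z_1=Y_1$, and let $Z_{k+1}$ be the common extension of $Z_k$ and
  $Y_{k+1}$ given by Lemma~\ref{lem:join}. Inductively, the entropy of
  $Z_{k+1}$ lies in $[a,b)$, and hence in $[a,b/2)$. The inverse limit of
  the $Z_k$ is ergodic and stationary. Its entropy is the limit of theirs,
  which is $b/2$. This is a contradiction.
\end{proof}

\appendix
\section{Linear lossless condensers}\label{sec:guv}

Let $Q\in\F_q[T]$ be irreducible of degree $d\ge2$, and let $h\ge2$ and
$m\ge1$ be integers. For $f$ in the field $\F_q[T]/(Q)$, let $f_i$ be the
representative of $f^{h^i}$ of degree less than $d$. For $y\in\F_q$ put
$$\Psi_y(f)=\big(f_0(y),\dots,f_{m-1}(y)\big)\in\F_q^m.$$

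\begin{thm}[Guruswami, Umans and Vadhan]\label{thm:guv}
  If $Z\subseteq\F_q[T]/(Q)$ and $|Z|\le h^m$, then
  $$\sum_{y\in\F_q}|\Psi_y(Z)|\ge\big(q-(d-1)(h-1)m\big)|Z|.$$
\end{thm}
We recall the argument of~\cite{GUV}.
\begin{proof}
  Let $q'=q-(d-1)(h-1)m$, and suppose that the sum is less than $q'|Z|$.
  Write $j_0,\dots,j_{m-1}$ for the digits of $j$ in base $h$. By counting
  dimensions, there are polynomials $p_j$ of degree less than $q'$, not all
  zero, such that
  $$\sum_{0\le j<|Z|}p_j\,f_0^{j_0}\cdots f_{m-1}^{j_{m-1}}$$
  vanishes on $\F_q$ for every $f\in Z$. As $Q$ has no roots in $\F_q$, we
  may assume that $Q$ does not divide all the $p_j$. The displayed
  polynomial has degree less than $q$, so it is zero. Reducing modulo $Q$
  gives $\sum_jp_jf^j=0$ for all $f\in Z$. Thus a nonzero polynomial of
  degree less than $|Z|$ has $|Z|$ roots in a field, which is absurd.
\end{proof}

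\begin{proof}[Proof of Lemma~\ref{lem:guv}]
  We may assume that $d^2-\dim L-6d\log d\ge0$. Take
  $$q=2^d,\qquad h=2^{\,d-\lceil4\log d\rceil},\qquad m=d-\lceil(\dim L)/d\rceil,$$
  and identify $F$ with $\F_q[T]/(Q)$. Then
  $\log h^m\ge d^2-\dim L-6d\log d$ and $dhm/q\le d^{-2}$. Since $h$ is a
  power of $2$, each $\Psi_y$ is $\F_2$-linear. Its kernel has dimension at
  least $d(d-m)\ge\dim L$, so there is a $\phi_y\in\mathrm{GL}(F)$ with
  $\phi_yL\subseteq\ker\Psi_y$. Let $k=\phi_{y'}^{-1}\phi_y$, where $y$ and
  $y'$ are independent and uniform in $\F_q$. Then $k$ has the law of
  $k^{-1}$, and $H(k)\le2d$.

  By Theorem~\ref{thm:guv}, applied to $\phi_{y'}Z$, a set $Z$ with
  $|Z|\le h^m$ meets on average at least $(1-d^{-2})|Z|$ cosets of $kL$.
  Let $p$ be the law of $t$, and guess $t$ by choosing a most likely point
  of the coset $t+kL$. The guess is correct with probability
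  $$\E\sum_{c\in F/kL}\max_{c}p
  =\int_0^1\E\,\#\big\{c\in F/kL:\ c\text{ meets }\{p>u\}\big\}\,du\ge1-d^{-2}.$$
  Fano's inequality now gives $H(t\mid k,t+kL)\le1+d^{-2}\log|F|=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BdHV} B.~Bekka, P.~de la Harpe and A.~Valette. {\em Kazhdan's
    Property (T)}. Cambridge University Press, 2008.
\bibitem{BQ} Y.~Benoist and J.-F.~Quint. {\em Random Walks on Reductive
    Groups}. Springer, 2016.
\bibitem{BHO} M.~Bj\"orklund, Y.~Hartman and H.~Oppelmayer. Random walks on
  dense subgroups of locally compact groups. arXiv:2006.15705.
\bibitem{Bo} L.~Bowen. Random walks on random coset spaces with
  applications to Furstenberg entropy. {\em Invent. Math.} 196, 2014.
\bibitem{BHT} L.~Bowen, Y.~Hartman and O.~Tamuz. Property (T) and the
  Furstenberg entropy of nonsingular actions. {\em Proc. Amer. Math. Soc.}
  144, 2016.
\bibitem{BO} J.~Brieussel and H.~Oppelmayer. Continuity of Furstenberg
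  entropy on Bowen Poisson bundles. arXiv:2610.29561.
\bibitem{BZ} J.~Brieussel and T.~Zheng. Furstenberg entropy spectra of
  stationary actions of semisimple Lie groups. arXiv:2307.01495.
\bibitem{BLT} P.~Burton, M.~Lupini and O.~Tamuz. Weak equivalence of
  stationary actions and the entropy realization problem. arXiv:1603.05013.
\bibitem{Ch} M.~Cheraghchi. Capacity achieving codes from randomness
  condensers. arXiv:0901.1866.
\bibitem{FHTV} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi.
  Choquet--Deny groups and the infinite conjugacy class property. {\em Ann.
    of Math.} 190, 2019.
\bibitem{Fu} H.~Furstenberg. Noncommuting random products. {\em Trans.
    Amer. Math. Soc.} 108, 1963.
\bibitem{FG} H.~Furstenberg and E.~Glasner. Stationary dynamical systems.
  {\em Contemp. Math.} 532, 2010.
\bibitem{GUV} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders
  and randomness extractors from Parvaresh--Vardy codes. {\em J. ACM}
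  56(4), 2009.
\bibitem{HT} Y.~Hartman and O.~Tamuz. Furstenberg entropy realizations for
  virtually free groups and lamplighter groups. {\em J. Anal. Math.} 126,
  2015.
\bibitem{HY} Y.~Hartman and A.~Yadin. Furstenberg entropy of intersectional
  invariant random subgroups. arXiv:1701.08350.
\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete
  groups: boundary and entropy. {\em Ann. Probab.} 11, 1983.
\bibitem{Ki} Y.~Kifer. {\em Ergodic Theory of Random Transformations}.
  Birkh\"auser, 1986.
\bibitem{Ne} A.~Nevo. The spectral theory of amenable actions and
  invariants of discrete groups. {\em Geom. Dedicata} 100, 2003.
\bibitem{NZ} A.~Nevo and R.~J.~Zimmer. Rigidity of Furstenberg entropy for
  semisimple Lie group actions. {\em Ann. Sci. \'Ecole Norm. Sup.} 33, 2000.
\bibitem{Op} H.~Oppelmayer. Boundary entropy spectra as finite subsums.
  arXiv:2007.04811.
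\bibitem{TZ} O.~Tamuz and T.~Zheng. On the spectrum of asymptotic entropies
  of random walks. arXiv:1903.01312.
\end{thebibliography}

\end{document}
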